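\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\emp}{\emptyset}
\newcommand{\ol}{\overline}
\newcommand{\fS}{\mathfrak S}
\newcommand{\cB}{\mathcal B}
\newcommand{\sR}{\mathsf R}
\newcommand{\sL}{\mathsf L}
\DeclareMathOperator{\rk}{rk}

\title{The homotopy type of generalized subword order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $P^*$ be the set of words over a poset $P$, under generalized subword order. McNamara and Sagan expressed the M\"obius function of $P^*$ as a sum over embeddings, and found the homotopy type of its intervals when $P$ has rank at most~1. With no restriction on the rank, we show that every interval of $P^*$ is homotopy equivalent to a wedge, indexed by embeddings, of suspended joins of complexes read off from $P$. Their formula is the Euler characteristic of this equivalence. The result holds for a class of orders on free monoids which also contains pattern order on permutations. We use it to compute Betti numbers and to characterize the Cohen--Macaulay intervals. We also prove the conjecture of McNamara and Steingr\'{\i}msson that an interval of separable permutations is shellable if and only if it has no disconnected subinterval of length at least~3.
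\end{abstract}

\section{Introduction}

For a set $A$ of \emph{letters}, let $A^*$ be the free monoid of words $w=w(1)\cdots w(n)$, with $|w|=n$ and with identity $\emp$. If the letters form a poset $P$, then $u\le w$ in \emph{generalized subword order} on $P^*$ when $u$ can be reached from $w$ by deleting some letters and lowering others. An antichain gives classical subword order. The positive integers give an order on compositions, which is pattern containment for layered permutations. We write $P_0$ for $P$ with a least element $0$ adjoined, identify $0$ with the empty word, and assume that $P_0$ is locally finite. The order complex of an open interval $(u,w)$ is denoted $\Delta(u,w)$. Its reduced Euler characteristic is the M\"obius function $\mu(u,w)$.

Bj\"orner \cite{B90} computed $\mu$ for antichains and proved that all intervals are shellable in that case. Sagan and Vatter \cite{SV} computed $\mu$ for rooted forests, and Tomie \cite{T} treated certain intervals over an antichain with a top element added. McNamara and Sagan \cite{MSa} then found a formula for $\mu$ valid for every $P$.

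Less has been known about the topology. The homotopy type was determined in \cite{MSa} when $P$ has rank at most~1. For rooted forests, McNamara and Steingr\'{\i}msson \cite{MSt} showed that an interval is shellable provided it has no disconnected subinterval of length at least~3, and they conjectured the same for separable permutations. Simplifying recursions of Burstein, Jel\'{\i}nek, Jel\'{\i}nkov\'a and Steingr\'{\i}msson \cite{BJJS}, they also gave a formula for the M\"obius function of decomposable permutations which has the same shape as that of \cite{MSa}. Smith \cite{Sm} studied general pattern posets by mapping a poset of embeddings onto an interval, an idea which we also use.

Our main result describes the homotopy type of every interval of $P^*$. Its proof needs only two properties of the order. Call a partial order on $A^*$ a \emph{word order} if
\begin{itemize}
\item[(W1)] $\emp$ is the least element and all intervals are finite, and
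\item[(W2)] $v\le xy$ if and only if $v=pq$ for some words $p\le x$ and $q\le y$.
\end{itemize}
Generalized subword order is a word order. So is pattern containment on the set $\fS$ of all permutations, where the product is the direct sum $\oplus$ and the letters are the sum-indecomposable permutations. The same is true with the skew sum $\ominus$ in place of $\oplus$.

An \emph{embedding} of $u$ in $w$ is a factorization $u=\eta(1)\cdots\eta(|w|)$ into words with $\eta(j)\le w(j)$. In $P^*$, each $\eta(j)$ is an element of $P_0$. A position $j>1$ is a \emph{repeat} of $\eta$ if $\eta(j)=\emp$ and $w(j-1)=w(j)$. We call $\eta$ \emph{reduced} if there is no repeat $j$ for which $w(j)$ is an \emph{atom}, that is, covers $\emp$. For a bounded poset $Q$, let $\ol Q$ be the order complex of $Q$ with its top and bottom removed. Let $Q^+$ be $Q$ with one new element $z$, lying between the bottom and top and comparable to nothing else. Thus $\ol{Q^+}$ is $\ol Q$ together with an isolated point.

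\begin{thm}\label{main}
Let $u<w$ in any word order, for instance in $P^*$. Then
\[
\Delta(u,w)\simeq\bigvee_\eta\ \ol{Q_1(\eta)\times\cdots\times Q_{|w|}(\eta)},
\qquad
Q_j(\eta)=\begin{cases}[\emp,w(j)]^+&\text{if $j$ is a repeat of $\eta$,}\\
[\eta(j),w(j)]&\text{otherwise,}\end{cases}
\]
where $\eta$ runs over the reduced embeddings of $u$ in $w$.
\end{thm}

If exactly $k$ of the factors $Q_j(\eta)$ have more than one element, then the summand for $\eta$ is the $(k-1)$-fold suspension of the join of the corresponding complexes $\ol{Q_j(\eta)}$. So the topology of $P^*$ is expressed in terms of that of $P_0$, and the term $+1$ in the formula of \cite{MSa} is the point $z$. The points at which the summands are attached matter only when $\Delta(u,w)$ is disconnected. They are given recursively in Proposition~\ref{rec}.

\begin{exa}
Over the positive integers, $222$ has four embeddings in $2233$, all reduced. Those written $0222$ and $2202$ have the chains $[0,2]$ and $[0,3]$, respectively, as factors, so their summands are contractible. The embedding $2022$ gives $\ol{[0,2]^+\times[2,3]\times[2,3]}\simeq S^2$, and $2220$ gives $\ol{[2,3]\times[0,3]^+}\simeq S^1$. Hence $\Delta(222,2233)\simeq S^1\vee S^2$, although $\mu(222,2233)=0$.
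\end{exa}

Section~\ref{prelim} collects our tools and Section~\ref{proof} proves Theorem~\ref{main}. We use neither discrete Morse theory nor any earlier formula for $\mu$. Section~\ref{apps} draws the following consequences.
\begin{enumerate}
\item A formula for all Betti numbers of $\Delta(u,w)$, which specializes to the M\"obius function formulas of both \cite{MSa} and \cite{MSt}.
\item Every interval over a rooted forest, and every interval of separable permutations, is homotopy equivalent to a wedge of spheres, whether or not it is shellable.
\item A characterization of the Cohen--Macaulay intervals in any word order.
\end{enumerate}
In Section~\ref{shell} we extend the shellability theorem of \cite{MSt} beyond rooted forests and prove the conjecture mentioned above. Recall that a permutation is \emph{separable} if it can be built from $1$ using $\oplus$ and $\ominus$.

\begin{thm}\label{sep}
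Let $w$ be a separable permutation. An interval $[u,w]$ in pattern order is shellable if and only if it has no subinterval $[v,v']$ of length at least $3$ with $\Delta(v,v')$ disconnected.
\end{thm}

We end with some remarks on what remains open.

\section{Order complexes and word orders}\label{prelim}

\subsection{Tools from poset topology}

Topological statements about a finite poset refer to its order complex. We use the following standard facts; see \cite{B95} for (T1)--(T4).
\begin{itemize}
\item[(T1)] (Quillen \cite{Q}) An order-preserving map $f:X\to Y$ is a homotopy equivalence if $f^{-1}(Y_{\ge y})$ is contractible for all $y\in Y$.
\item[(T2)] If $f:X\to X$ is order-preserving and $f(x)\ge x$ for all $x$, then the inclusion of $f(X)$ in $X$ is a homotopy equivalence. So is the inclusion of $X-\{x\}$, if $X_{<x}$ or $X_{>x}$ is contractible.
\item[(T3)] A simplicial map $K_1\cup K_2\to K_1'\cup K_2'$ is a homotopy equivalence if it restricts to homotopy equivalences $K_1\to K_1'$, $K_2\to K_2'$ and $K_1\cap K_2\to K_1'\cap K_2'$.
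\item[(T4)] The union of a nonempty finite family of subcomplexes is contractible if every nonempty subfamily has contractible intersection.
\item[(T5)] (Walker \cite{W}) If $Q$ and $Q'$ are bounded posets with at least two elements each, then $\ol{Q\times Q'}$ is homeomorphic to the suspended join $\Sigma(\ol Q*\ol{Q'})$.
\end{itemize}

A \emph{wedge} of two or more nonempty complexes is formed by adding them one at a time, identifying a point of each new summand with a point of the space already built. The wedge of one complex is that complex, which may be the empty complex $S^{-1}$. The wedge of no complexes is a point. In particular, an empty summand is always the only summand. A wedge of wedges is a wedge, and contractible summands may be dropped. If a wedge is connected, then so are its summands, and its homotopy type does not depend on the points chosen. Its homology never does.

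If $K_1\cap K_2$ is contractible, then $K_1\cup K_2$ is homotopy equivalent to the wedge of $K_1$ and $K_2$ at any common point. Since the join of a point with $Z$ is a cone, it follows that for nonempty $Z$,
\begin{equation}\label{dist}
\Big(\bigvee_i K_i\Big)*Z\simeq\bigvee_i(K_i*Z).
\end{equation}

\subsection{First properties of word orders}

\begin{lem}\label{basic}
The following hold in any word order.
\begin{enumerate}
\item[(a)] If $(p,q)<(p',q')$ componentwise, then $pq<p'q'$. In particular, a proper prefix or suffix of $w$ is less than $w$.
\item[(b)] If $c$ is a letter and $c\le xy$, then $c\le x$ or $c\le y$.
\item[(c)] If $px\le qx$, then $p\le q$.
\end{enumerate}
\end{lem}

\begin{proof}
For (a), we have $pq\le p'q\le p'q'$ by (W2), and equality throughout would give $p=p'$ and $q=q'$. Part (b) is immediate from (W2). For (c), write $px=vv'$ with $v\le q$ and $v'\le x$. By (a), $x$ is not a proper suffix of $v'$. So $p$ is a prefix of $v$, and $p\le q$.
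\end{proof}

Fix a letter $a$. Factor each word as $v=\sigma(v)\kappa(v)$, where $\kappa(v)$ is the longest suffix of $v$ which is at most $a$. By (W2) and Lemma~\ref{basic}(a),
\begin{equation}\label{adj}
v\le pa\iff\sigma(v)\le p.
\end{equation}
Hence $\sigma$ is order-preserving and $v\le\sigma(v)a$. Also $\sigma(pa)=p$ for all $p$.

\section{Proof of the main result}\label{proof}

We will remove one letter at a time. Throughout this section $w=ya$, where $a$ is a letter and $y\ne\emp$, and $u<w$. Write $\pi(p,q)=pq$. For a word $v$, let $v_i$ be its prefix with $i$ letters and $v^i$ the complementary suffix. The plan is to compare $(u,w)$ with the poset
\[
R=\{(p,q): (p,q)<(y,a)\text{ and }pq>u\}.
\]

\subsection{Concatenation is usually a homotopy equivalence}

\begin{lem}[Concatenation Lemma]\label{concat}
If $F$ and $G$ are finite lower order ideals of a word order, then $\pi$ is a homotopy equivalence from $\{(p,q)\in F\times G:pq>u\}$ to $\{v\in FG:v>u\}$.
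\end{lem}

\begin{proof}
Let $v\in FG$ with $v>u$. By (W2), the fiber $\{(p,q)\in F\times G:pq\ge v\}$ is the union of the upper order ideals of $F\times G$ generated by those pairs $(v_i,v^i)$ which lie in $F\times G$. There is at least one such pair. The intersection of the ideals with indices $i_1<\dots<i_k$ has the least element $(v_{i_k},v^{i_1})$, so it is contractible. Apply (T4) and then (T1).
\end{proof}

Let $X_1$, $X_2$, $X_0$ be the sets of words greater than $u$ in the products
\[
[\emp,y)\,[\emp,a],\qquad[\emp,y]\,[\emp,a),\qquad[\emp,y)\,[\emp,a),
\]
respectively. Let $R_1$, $R_2$, $R_0$ be the corresponding sets of pairs. These are lower order ideals of $(u,w)$ and of $R$, and
\[
(u,w)=X_1\cup X_2,\qquad R=R_1\cup R_2,\qquad R_1\cap R_2=R_0.
\]
By Lemma~\ref{concat}, each map $\pi:R_i\to X_i$ is a homotopy equivalence.

\begin{lem}\label{meet}
If $y$ ends in $a$ and $u<y$, then $X_1\cap X_2$ is the disjoint union of $X_0$ and $\{y\}$. In all other cases $X_1\cap X_2=X_0$, and $\pi:R\to(u,w)$ is a homotopy equivalence.
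\end{lem}

\begin{proof}
A word $v$ of $(X_1\cap X_2)-X_0$ satisfies $v=pa=yq$ with $p<y$ and $q<a$. A word less than $a$ cannot end in $a$. So $q=\emp$, and $v=y$ ends in $a$. Conversely, suppose that $y>u$ ends in $a$. Then $y\in X_1\cap X_2$. Moreover $y\notin X_0$, since $y=pq$ with $q<a$ forces $q=\emp$. The last assertion follows from (T3).
\end{proof}

\subsection{A repeated letter requires one more point}

In this subsection we assume that $y$ ends in $a$, that $u<y$, and that $a$ is not an atom. Enlarge $R$ to the subposet
\[
R^+=R\cup\{(p,z):u\le p\le y\}\quad\text{of}\quad[\emp,y]\times[\emp,a]^+.
\]

\begin{lem}\label{plus}
The poset $R^+$ is homotopy equivalent to $(u,w)$.
\end{lem}

\begin{exa}
Over the positive integers take $u=1$ and $y=a=2$. Then $R$ is the path through $20,21,11,12,02$. Concatenation identifies its two ends, so $(1,22)$ is a circle. In $R^+$, the new elements $2z$ and $1z$ form a path from $20$ to $12$, which also produces a circle.
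\end{exa}

\begin{proof}[Proof of Lemma~\ref{plus}]
We first extend $\pi$ to $R^+$. Choose a letter $c<a$ and define
\[
\tau(v)=\begin{cases}\sigma(v)c&\text{if }c\le\kappa(v),\\ \sigma(v)&\text{otherwise.}\end{cases}
\]
Clearly $\tau(v)\le v$. Also $v<\tau(v)a$: if $\kappa(v)<a$ then $v<\sigma(v)a$, and if $\kappa(v)=a$ then $\tau(v)>\sigma(v)$. Since $y=\sigma(y)a$, we have $\tau(y)=\sigma(y)c<y$.

To see that $\tau$ is order-preserving, let $v\le v'$. Write $v=pq$ with $p\le\sigma(v')$ and $q\le\kappa(v')$. Then $\kappa(v)=mq$ and $p=\sigma(v)m$ for some word $m$. If $c\not\le\kappa(v)$ or $c\le m$, then $\tau(v)\le p\le\sigma(v')\le\tau(v')$. Otherwise $c\le q$ by Lemma~\ref{basic}(b), and so $\tau(v)=\sigma(v)c\le\sigma(v')c=\tau(v')$.

Now set $\pi(p,z)=\tau(p)a$. Since $p<\tau(p)a\le pa$, the extended map is order-preserving. Since $u\le p$ and $\tau(p)\le\tau(y)<y$, the new values lie in $X_1$. Put
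\[
R_1^+=R_1\cup\{(p,z):u\le p\le y\}\cup\{(y,\emp)\}.
\]
Then $R^+$ is the union of the lower order ideals $R_1^+$ and $R_2$, whose intersection is $R_0\cup\{(y,\emp)\}$. We check the hypotheses of (T3), the one for $R_2\to X_2$ being known.

The poset $R_0\cup\{(y,\emp)\}$ arises from $R_0$ by attaching a cone over $(u,y)\times\{\emp\}$. By Lemma~\ref{meet}, $X_1\cap X_2$ arises from $X_0$ by attaching a cone over $(u,y)$. As $\pi$ matches these cones, it is a homotopy equivalence between the two intersections, by (T3).

For $R_1^+\to X_1$, it suffices to show that the inclusion of $R_1$ in $R_1^+$ is a homotopy equivalence. We use (T2) three times. First remove $(y,\emp)$, which has only $(y,z)$ above it. The elements now below $(y,z)$ are the $(p,z)$ with $u\le p<y$ and the $(p,\emp)$ with $u<p<y$. They form a contractible poset, because raising every second coordinate to $z$ maps it onto a copy of $[u,y)$. So we may remove $(y,z)$. Finally, sending $(p,z)$ to $(p,a)$ and fixing all other elements maps what is left onto $R_1$.
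\end{proof}

\subsection{Assembling the wedge}

\begin{prop}\label{rec}
Let $u<w=ya$.
\begin{enumerate}
\item[(a)] Suppose that $y$ ends in $a$ and $a$ is an atom. If $u=u'a$, then $\Delta(u,w)\simeq\Delta(u',y)$. If $u$ does not end in $a$, then $\Delta(u,w)$ is contractible.
\item[(b)] In all other cases,
\[
\Delta(u,w)\simeq\bigvee_i L_i,\qquad L_i=\ol{[u_i,y]\times J_i},
\]
where $i$ runs over the indices with $u_i\le y$ and $u^i\le a$. Here $J_i=[\emp,a]^+$ if $u^i=\emp$ and $y$ ends in $a$, and $J_i=[u^i,a]$ otherwise.
\end{enumerate}
In (b), the summands $L_i$ and $L_{i+1}$ are attached at the point $(u_{i+1},u^i)$. The one exception is when this pair is $(y,a)$, in which case the point $(y,z)$ of $L_{i+1}$ is attached to any point of $L_i$.
\end{prop}

\begin{proof}
(a) Let $v\in(u,w)$, so that $\sigma(v)\le y$. Equality would give $v=y$ or $v=w$, because $a$ is an atom. But $\sigma(y)\ne y$ and $v\ne w$, so $\sigma(v)<y$. Applying (T2) to $v\mapsto\sigma(v)a$, and then Lemma~\ref{basic}(c), we see that $(u,w)$ is homotopy equivalent to $\{p<y:pa>u\}$. If $u=u'a$, this is $(u',y)$. Otherwise $u=\sigma(u)<y$, and by \eqref{adj} it is the cone $[u,y)$.

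(b) The indices $i$ form a nonempty set of consecutive integers. By (W2) and Lemma~\ref{basic}(a), $R$ is the union of the open intervals from $(u_i,u^i)$ to $(y,a)$. Each is an upper order ideal of $R$. The one with index $i+1$ meets the union of the earlier ones in
\begin{equation}\label{cone}
\{(p,q):(u_{i+1},u^i)\le(p,q)<(y,a)\}.
\end{equation}
This is a cone unless $(u_{i+1},u^i)=(y,a)$, which happens only when $u=y$ and $y$ ends in $a$. There are now three cases.

If $y$ does not end in $a$, or if $u\not\le y$, then no $J_i$ is of the form $[\emp,a]^+$. So $R$ is homotopy equivalent to the stated wedge, and Lemma~\ref{meet} applies.

If $y$ ends in $a$ and $u<y$, then the last index is $|u|$. Passing from $R$ to $R^+$ replaces the last open interval by the proper part of $[u,y]\times[\emp,a]^+$. All the pieces remain upper order ideals, and the intersections \eqref{cone} are unchanged. Apply Lemma~\ref{plus}.

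If $y$ ends in $a$ and $u=y$, then there are exactly two indices, and $R$ is the disjoint union of copies of $(\sigma(y),y)$ and $(\emp,a)$. Both are nonempty because $a$ is not an atom. This disjoint union is the wedge formed at $(y,z)$, and Lemma~\ref{meet} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We induct on $|w|$, the case $|w|=1$ being trivial. Let $w=ya$. In case (a) of Proposition~\ref{rec}, a reduced embedding must have $\eta(|w|)=a$. So there are none unless $u=u'a$, and then they correspond to the reduced embeddings of $u'$ in $y$, with a one-element factor appended. The result follows.

In case (b), a reduced embedding of $u$ in $w$ consists of an index $i$ together with a reduced embedding $\eta'$ of $u_i$ in $y$, and its last factor is $J_i$. So it is enough to show that $L_i$ is homotopy equivalent to a wedge of the complexes $\ol{Q_1(\eta')\times\dots\times Q_{|y|}(\eta')\times J_i}$. If $u_i=y$, there is only one $\eta'$ and this is clear. If $J_i$ has one element, it is the inductive hypothesis. Otherwise (T5) gives $L_i\cong\Delta(u_i,y)*\Sigma\ol{J_i}$. Now use the inductive hypothesis, \eqref{dist}, and (T5) again.
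\end{proof}

\section{Applications}\label{apps}

\subsection{Betti numbers and the M\"obius function}

Fix a field. For $u<w$ let
\[
b(u,w)=\sum_{i\ge1}\dim\widetilde H_{i-2}(\Delta(u,w))\,\xi^i,
\]
and let $b(w,w)=1$. Setting $\xi=-1$ gives $\mu(u,w)$.

\begin{cor}
In any word order,
\[
b(u,w)=\sum_\eta\prod_{j=1}^{|w|}\begin{cases}b(\emp,w(j))+\xi^2&\text{if $j$ is a repeat of $\eta$,}\\ b(\eta(j),w(j))&\text{otherwise,}\end{cases}
\]
where $\eta$ runs over the reduced embeddings of $u$ in $w$.
\end{cor}

\begin{proof}
The polynomial $b$ is additive on wedges. By (T5) and the K\"unneth formula for joins, it is multiplicative on products. Adding an isolated point to a nonempty complex adds $\xi^2$.
\end{proof}

When $\xi=-1$, a repeat at an atom would contribute the factor $-1+1=0$, so the sum can be extended over all embeddings. For $P^*$ this is \cite[Theorem~1.1]{MSa}. For $\fS$ it is the formula of \cite{MSt} for decomposable permutations.

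\subsection{Wedges of spheres}

Our wedges of spheres may include copies of $S^0$. For a disconnected complex, this means that each component is a wedge of spheres in the usual sense.

\begin{cor}\label{spheres}
If $\Delta(p,w(j))$ is homotopy equivalent to a wedge of spheres whenever $p<w(j)$, then so is $\Delta(u,w)$ for every $u<w$. In particular, this conclusion holds for every separable permutation $w$.
\end{cor}

\begin{proof}
By \eqref{dist}, wedges of spheres are closed up to homotopy under joins and suspensions. They are also closed under adding an isolated point, so Theorem~\ref{main} gives the first statement. A separable permutation with more than one entry is a word, for $\oplus$ or for $\ominus$, whose letters are smaller separable permutations. The second statement follows by induction.
\end{proof}

This answers, for separable $w$, the question recorded in \cite{St} of which intervals of $\fS$ are wedges of spheres.

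For rooted forests we can list the spheres. Here every interval of $P_0$ is a chain. Call an embedding \emph{normal} if each position $j$ is of one of three kinds:
\begin{enumerate}
\item $\eta(j)=w(j)$;
\item $w(j)$ covers $\eta(j)$ in $P_0$, and $j$ is not a repeat;
\item $j$ is a repeat, and $w(j)$ is not minimal in $P$.
\end{enumerate}
These are the normal embeddings of Sagan and Vatter \cite{SV}; see \cite[\S4.2]{MSa}. Let $d(\eta)$ and $r(\eta)$ count the positions of the second and third kinds.

\begin{cor}
If $P$ is a rooted forest and $u<w$ in $P^*$, then
\[
\Delta(u,w)\simeq\bigvee_{\eta\text{ normal}}S^{\,d(\eta)+2r(\eta)-2}.
\]
\end{cor}

\begin{proof}
In a reduced embedding, positions of the second and third kinds have $\ol{Q_j(\eta)}=S^{-1}$ and $\ol{Q_j(\eta)}\simeq S^0$, respectively. A position of none of the three kinds has $\ol{Q_j(\eta)}$ contractible. Apply (T5).
\end{proof}

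\subsection{Cohen--Macaulay intervals}

The \emph{length} of an interval is the number of covers in a longest chain. We call $[v,v']$ \emph{disconnected} if $\Delta(v,v')$ has at least two components. For permutations, the statements about disconnectivity in the next lemma go back to \cite{MSt}.

\begin{lem}[Context Lemma]\label{context}
If $p<p'$ and $x,y$ are words, then $\Delta(xpy,xp'y)$ is homotopy equivalent to a wedge having $\Delta(p,p')$ as a summand. Thus multiplying on either side by a word preserves covers and disconnectivity. In particular, $[xcy,xccy]$ is disconnected for every letter $c$ which is not an atom.
\end{lem}

\begin{proof}
Proposition~\ref{rec} shows that $\Delta(p,p')$ is a summand for $\Delta(pa,p'a)$. Since (W1) and (W2) are left-right symmetric, letters can also be added on the left. Covers are preserved because an empty summand is the only summand. Finally, $\Delta(c,cc)$ has the disconnected summand $\ol{[\emp,c]^+}$.
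\end{proof}

An interval is \emph{pure} if its maximal chains all have the same length. It is \emph{homotopy Cohen--Macaulay} if it is pure and each subinterval, of length $\ell\ge2$ say, has an $(\ell-3)$-connected order complex. It is \emph{Cohen--Macaulay over a field} if it is pure and these complexes have no reduced homology below dimension $\ell-2$. The next result holds with either meaning of the abbreviation CM.

\begin{thm}\label{cm}
An interval $[u,w]$ of a word order is CM if and only if
\begin{enumerate}
\item[(i)] it is pure,
\item[(ii)] $[\eta(j),w(j)]$ is CM for every embedding $\eta$ of $u$ in $w$ and every $j$, and
\item[(iii)] it has no subinterval $[xcy,xccy]$ where $c$ is a letter and $[\emp,c]$ has length at least $3$.
\end{enumerate}
\end{thm}

\begin{proof}
We first observe that if $[xpy,xp'y]$ is CM, then so is $[p,p']$. Indeed, Lemma~\ref{context} shows that $[p,p']$ is pure of the same length. It also shows that the complex of each subinterval of $[p,p']$ is, up to homotopy, a retract of the complex of a subinterval of $[xpy,xp'y]$ of the same length.

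Suppose that $[u,w]$ is CM. Then (i) holds by definition. For (ii), apply the observation with $x=\eta(1)\cdots\eta(j-1)$ and $y=\eta(j+1)\cdots\eta(|w|)$. A subinterval as in (iii) would be disconnected and of length at least 3, so (iii) holds.

Conversely, assume (i)--(iii). Let $[v,v']$ be a subinterval of length $\ell\ge2$, and let $\zeta$ be a reduced embedding of $v$ in $v'$. We claim that each $[\zeta(j),v'(j)]$ is CM. Choose an embedding $\theta$ of $v'$ in $w$. The $j$th letter of $v'$ lies in some factor $\theta(k)=x\,v'(j)\,y$. Replacing this letter by $\zeta(j)$ turns $v'$ into a word which is at least $v$, hence at least $u$. By (W2), $u$ therefore has an embedding $\eta$ in $w$ with $\eta(k)\le x\,\zeta(j)\,y$. The claim follows from (ii) and the observation.

Let $\ell_j$ be the length of $[\zeta(j),v'(j)]$. Concatenation takes maximal chains of the product of these intervals to maximal chains of $[v,v']$, so $\sum_j\ell_j=\ell$. If $j$ is a repeat of $\zeta$, then $\ell_j\le2$ by (iii), and $\ell_j\ge2$ since $\zeta$ is reduced. So $\ol{Q_j(\zeta)}$ is $(\ell_j-3)$-connected whenever $\ell_j\geq1$, where being $(-2)$-connected is no condition. The join of an $i$-connected and an $i'$-connected complex is $(i+i'+2)$-connected. Hence, by (T5), the summand for $\zeta$ is $(\ell-3)$-connected. By Theorem~\ref{main}, so is $\Delta(v,v')$. The same count applies to the vanishing of homology.
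\end{proof}

It follows that all intervals of $P^*$ are CM if and only if $P$ has rank at most~1. This recovers \cite[Theorem~4.1]{MSa} and explains its hypothesis.

\section{Shellability}\label{shell}

In this section every interval $[\emp,w]$ is assumed to be pure, with length $\rk w$. By Lemma~\ref{context}, $\rk(xy)=\rk x+\rk y$. Call an interval \emph{tame} if it has no disconnected subinterval of length at least 3. Subintervals of shellable intervals are shellable \cite[Proposition~4.2]{B80}, so shellable intervals are tame. Our goal is the converse. By Lemma~\ref{context}, if $[xpy,xp'y]$ is tame then so is $[p,p']$.

As in \cite{B90,SV,MSa,MSt}, we follow a chain downward and choose an extremal embedding at each step. We then group chains in the manner of the usual shelling of a product of posets. The new ingredient is an induction on families of chains in which certain steps are forbidden.

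\subsection{Shellable families of chains}

A \emph{chain from $t$ to $u$} is a sequence $C:t=s_0>s_1>\dots>s_k=u$. Its \emph{steps} are the relations $s_{i-1}>s_i$, and its \emph{foot} is $s_{k-1}$. Subchains must keep both endpoints.

Call a family $\Psi$ of such chains \emph{shellable} if it has a partition into sets $\{C:E_i\subseteq C\subseteq F_i\}$, for $i=1,\dots,N$, such that each $F_i$ is saturated and every member of $\Psi$ contained in $F_i$ lies in one of the first $i$ sets. The empty family qualifies. For the family of all chains from $t$ to $u$, this is equivalent to shellability of $\Delta(u,t)$ \cite[Proposition~2.5]{BW}. We use two constructions.
\begin{itemize}
\item[(S1)] Suppose that $\Psi$ is partitioned into a list of shellable \emph{blocks}, and that passing to a subchain in $\Psi$ never leads to a later block. Then $\Psi$ is shellable.
\item[(S2)] Let $\Psi$ and $\Psi'$ be shellable families from $t$ to $s$ and from $s$ to $u$. Let $\Psi\bullet\Psi'$ consist of all unions of a chain from each. Let $\Psi\circ\Psi'$ be the same, except that $s$ may be omitted if it is not an endpoint. Both families are shellable.
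\end{itemize}
For (S1), list the partitions of the blocks in order. For (S2), order the products of the parts lexicographically.

A \emph{constraint} is an order-preserving map $\beta$ on words with $\beta(s)>s$ for all $s$. The basic example is $\rho_c(s)=sc$ for a letter $c$. A step $s'>s$ is \emph{allowed} if $\beta(s)\not\le s'$. We also admit a trivial constraint $\infty$, for which the relation $\infty(s)\le s'$ never holds. Let $\Psi_\beta(u,t)$ be the family of chains from $t$ to $u$ whose steps are all allowed. It is closed under inserting elements into a chain.

\subsection{Cutting a chain into hooks}

Fix a factorization $t=xy$ into nonempty words. The \emph{lift} of a chain $C$ is the sequence of factorizations $s_i=p_iq_i$ in which $(p_0,q_0)=(x,y)$ and $p_i$ is the longest prefix of $s_i$ with $p_i\le p_{i-1}$. By (W2), $q_i\le q_{i-1}$.

Record each step $(p,q)>(p',q')$ of the lift by $\rk q-\rk q'$ symbols $\sR$ followed by $\rk p-\rk p'$ symbols $\sL$. This gives a string $\omega(C)$ of $\rk t-\rk u$ symbols. We order these strings lexicographically, with $\sR<\sL$. A \emph{corner} is a pair $(p_i,q_i)$ with $0<i<k$, $p_{i-1}>p_i$ and $q_i>q_{i+1}$. Corners correspond to the occurrences of $\sL\sR$ in $\omega(C)$.

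The \emph{outline} of $C$ is the sequence consisting of $(p_0,q_0)$, the corners, and $(p_k,q_k)$. It determines $\omega(C)$. Between consecutive terms $(p,q)$ and $(p',q')$ of the outline, the lift lies on the \emph{hook}
\[
\big(\{p\}\times[q',q]\big)\ \cup\ \big([p',p]\times\{q'\}\big).
\]
On this hook, the second coordinates form a chain from $q$ to $q'$, called the \emph{right run}. The first coordinates form the \emph{left run} from $p$ to $p'$. The bend $(p,q')$ need not belong to the lift. Conversely, any chain of pairs which contains the outline and lies on its hooks has the same corners.

\begin{lem}\label{mono}
If $C'$ is a subchain of $C$, then either $C'$ and $C$ have the same outline or $\omega(C')<\omega(C)$.
\end{lem}

\begin{proof}
We may assume that $C'=C-\{s_i\}$. The lifts agree through $s_{i-1}$. In $C'$, the prefix chosen for $s_{i+1}$ is at least as long as in $C$. So a segment $\sR^a\sL^b\sR^{a'}\sL^{b'}$ of $\omega(C)$ is replaced by a segment $\sR^{a''}\sL^{b''}$ of the same size, with $a''\ge a+a'$. If the segments differ, then $\omega(C')<\omega(C)$. If they agree, then $s_{i+1}$ and all later elements have the same lifts in both chains, and $\omega(C')=\omega(C)$. The outlines then coincide.
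\end{proof}

We say that $\beta$ is \emph{adapted} to $u$, $x$, $y$ if it is of one of two types.
\begin{itemize}
\item[(I)] $\beta=\rho_c$ for a letter $c$. In this case put $\alpha=\beta$.
\item[(II)] Either $\beta=\infty$, or $\beta(s)$ is a single letter with $\beta(s)\not\le y$ for every $s\ge u$. In this case put $\alpha=\infty$.
\end{itemize}

\begin{lem}[Hook Lemma]\label{hook}
Let $\beta$ be adapted. The chains of $\Psi_\beta(u,t)$ with a given outline form a family $H_1\bullet\dots\bullet H_r$, with one factor for each hook. For the hook from $(p,q)$ to $(p',q')$, the factor is
\begin{equation}\label{H}
\Psi_\alpha(q',q)\circ\Psi_\gamma(p',p),\qquad
\gamma=\begin{cases}\beta&\text{if }q'=\emp,\\ \rho_d&\text{if $q'$ begins with the letter $d$.}\end{cases}
\end{equation}
Here the right run is multiplied on the left by $p$, and the left run on the right by $q'$. If $[u,t]$ is tame, then so are $[q',q]$ and $[p',p]$, and $\rho_d$ can be replaced by $\infty$ whenever $\rk d\ge3$.
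\end{lem}

\begin{proof}
Consider an arbitrary step $(p,q)>(p',q')$ between pairs at most $(x,y)$, with $p'q'\ge u$, and define $\gamma$ from $q'$ as in \eqref{H}. We claim that $p'$ is the longest prefix of $p'q'$ which is at most $p$, and the step $pq>p'q'$ is allowed, exactly when
\begin{equation}\label{local}
\alpha(q')\not\le q\qquad\text{and}\qquad\gamma(p')\not\le p.
\end{equation}

First let $q'$ begin with $d$. The prefix condition says that $p'd\not\le p$; assume this. In type (I), (W2) shows that $p'q'c\le pq$ if and only if $q'c\le q$. In type (II) with $\beta\ne\infty$, the letter $\beta(p'q')$ is not below $q$. It is not below $p$ either, since $p'd\not\le p$. So the step is allowed, by Lemma~\ref{basic}(b).

Now let $q'=\emp$, so that the prefix condition is automatic. In type (I), $p'c\le pq$ if and only if $c\le q$ or $p'c\le p$. In type (II), $\beta(p')\le pq$ if and only if $\beta(p')\le p$. This proves the claim.

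Each half of \eqref{local} holds automatically when its coordinate does not change. On a hook, a step which changes the first coordinate ends with the final second coordinate. So imposing \eqref{local} on all steps of a hook says precisely that its two runs lie in the families in \eqref{H}, whether or not the bend is present.

Tameness of the runs follows from Lemma~\ref{context}. Finally, suppose that $q'=dq''$ and that $\rho_d$ forbids some step in $[p',p]$. Then $sd\le p$ for some $s\ge p'$, so $[u,t]$ contains $[sdq'',sddq'']$. If $\rk d\ge3$, this contradicts tameness.
\end{proof}

List the outlines in increasing order of $\omega$, breaking ties arbitrarily. By Lemma~\ref{mono}, (S1) and (S2), \emph{the family $\Psi_\beta(u,t)$ is shellable as soon as the families of runs in \eqref{H} are}.

\subsection{Generalized subword order}

\begin{thm}\label{Pshell}
Suppose that for every $b\in P$ the complex $\Delta(0,b)$ is pure and shellable. Suppose also that for every $c<b$ with $\rk c\in\{1,2\}$, it has a shelling in which the facets containing $c$ come first. Then an interval of $P^*$ is shellable if and only if it is tame.
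\end{thm}

The hypotheses hold for rooted forests, the case of \cite{MSt}, and for posets of rank at most~1, the case of \cite{MSa}. They also hold when each $[0,b]$ is a Boolean algebra, since any linear extension of weak order shells a Coxeter complex \cite{B84}.

\begin{proof}
We show by induction on $|t|$ that $\Psi_\beta(u,t)$ is shellable whenever $[u,t]$ is tame and $\beta$ is either $\infty$ or $\rho_c$ with $\rk c\le2$. If $|t|\ge2$, apply Lemma~\ref{hook} to any factorization of $t$. The runs begin at words with fewer letters.

Let $t=b$ be a letter. All steps are allowed, and we are done, unless $u=0$ and $\beta=\rho_c$ with $c\le b$. In that case $\Psi_\beta(0,b)$ consists of the chains whose foot is not at least $c$. Those whose elements are all comparable with $c$ have an atom $a<c$ as their foot. For each such $a$ they form the shellable block $(\Psi_\infty(c,b)\circ\{c>a\})\bullet\{a>0\}$. The remaining chains are those lying in no maximal chain through $c$. They form a last block, which is shellable by the final portion of the given shelling. Apply (S1).
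\end{proof}

\subsection{Separable permutations}

Here $\rk s$ is the number of entries of a permutation $s$. Let $\delta_m=m\cdots21$, with $\delta_0=\emp$. These \emph{decreasing} permutations are the ones which do not contain $12$.

Let $\cB$ consist of $\infty$ and the constraints $s\mapsto s\star c$ and $s\mapsto c\star s$, where $(\star,c)$ is one of
\[
(\oplus,1),\qquad(\ominus,12),\qquad(\ominus,1),\qquad(\oplus,21).
\]
These pairs list all letters of rank at most 2 for the two products. Let $\cB'\subset\cB$ consist of $\infty$ and the constraints coming from the first two pairs. No constraint in $\cB'$ forbids a step between nonempty decreasing permutations. For $\delta_m<t$, let $\Phi_\beta(\delta_m,t)$ be the family of chains in $\Psi_\beta(\delta_m,t)$ whose foot contains $12$.

Theorem~\ref{sep} is the case $\beta=\infty$ of part (A) below.

\begin{prop}
Let $t$ be separable and let $[u,t]$ be tame.
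\begin{enumerate}
\item[(A)] The family $\Psi_\beta(u,t)$ is shellable for every $\beta\in\cB$.
\item[(B)] If $u=\delta_m<t$ with $m\ge1$, then $\Phi_\beta(u,t)$ is shellable for every $\beta\in\cB'$.
\end{enumerate}
\end{prop}

\begin{proof}
We induct on $\rk t$. The cases $u=t$ and $\rk t\le1$ are trivial. Otherwise write $t=x\star y$ with $x,y$ nonempty and $\star\in\{\oplus,\ominus\}$, and view $\fS$ as a word order under $\star$.

Two automorphisms of pattern order will be used. Reverse-complement reverses the order of the factors in both kinds of sum, and fixes $12$ and each $\delta_m$. Complement interchanges $\oplus$ with $\ominus$, and $12$ with $21$.

Call $(\beta,u)$ \emph{generic} if $\beta=\infty$, or if $u\ne\emp$ and $\rk\beta(u)\ge3$. In the generic case we may assume that $\beta$ is adapted. This is clear for $\beta=\infty$. If $\beta$ uses the product $\star$, then it has type (I), after reverse-complementing if necessary. If $\beta$ uses the other product, then $\beta(s)$ is a letter for all $s\ge u$. Were $\beta(u)$ below both $x$ and $y$, the interval $[u,t]$ would contain $[\beta(u),\beta(u)\star\beta(u)]$, contradicting tameness. So, after reverse-complementing if necessary, $\beta$ has type (II).

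\medskip\noindent\emph{Step 1: part (A) in the generic case.}
The runs in Lemma~\ref{hook} lie in tame intervals below $x$ or $y$, and their constraints can be taken in $\cB$. So their families are shellable by induction.

\medskip\noindent\emph{Step 2: part (B).}
We may assume that $t$ contains $12$. If $m=1$ and $\beta=\infty$, then $\Phi_\beta(1,t)=\Psi_\infty(12,t)\circ\{12>1\}$, which is shellable by Step~1. If $m=1$ and $\beta$ uses $\oplus$, then $\beta(u)=12$ and the family is empty. All remaining cases are generic, so let $\beta$ be adapted. Put
\[
(e,n)=\begin{cases}(1,\ m)&\text{if }\star=\oplus,\\(12,\ m-1)&\text{if }\star=\ominus,\end{cases}
\qquad\qquad\lambda_i=\delta_i\star e.
\]
Then $e$ is a letter and $\lambda_n$ covers $u$. For $j\ge1$, the permutation $\delta_j\star q$ contains $12$ if and only if $q\ge e$. In type (I) we have $\beta=\rho_e$. In type (II) we have $n\ge1$, because of the cases just disposed of.

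Call a chain $C\in\Phi_\beta(u,t)$ \emph{special} if its foot lifts to a pair $(\delta_j,q)$ with $j>n$. Then $q\ge e$ and $j\ge m$. In type (I) the last step of such a chain would be forbidden, so special chains occur only in type (II).

Let $\widehat C=C\cup\{\lambda_n\}$ if $C$ is special, and $\widehat C=C$ otherwise. When $C$ is special, $\lambda_n$ lifts to $(\delta_n,e)$, and this is the last corner of $\widehat C$. Partition $\Phi_\beta(u,t)$ into blocks according to the outline of $\widehat C$, and list the blocks in increasing order of $\omega(\widehat C)$.

\smallskip\emph{The order of the blocks satisfies (S1).}
Let $C'\subset C$ both lie in $\Phi_\beta(u,t)$. So does every chain between them, and we may assume that $C'=C-\{s\}$. If $\widehat{C'}\subseteq\widehat C$, apply Lemma~\ref{mono}. Otherwise $C'$ is special, $C$ is not, and $\lambda_n\notin C$. We show that $\omega(\widehat{C'})<\omega(C)$.

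If $s$ is not the foot of $C$, then the two chains have the same foot, with different lifts. Apply Lemma~\ref{mono} to their portions ending at that foot.

If $s$ is the foot of $C$, let the foot of $C'$ lift to $(\delta_j,q)$. Then $s$ lifts to some $(\delta_{j'},q')$ with $j'\le n<j$ and $q'\ge e$. In fact $q'>e$, since $\rk s\ge\rk\lambda_n$ and $s\ne\lambda_n$. After their common beginning, $\omega(\widehat{C'})$ continues with $\rk q-\rk e$ symbols $\sR$, whereas $\omega(C)$ continues with fewer symbols $\sR$ and then an $\sL$.

\smallskip\emph{Blocks in type (II) whose last corner is $(\delta_n,e)$.}
The last hook is the single cover $\lambda_n>u$. Let the hook before it start at $(p,q)$. Its left run ranges over $\Psi_{\rho_e}(\delta_n,p)$, and $\rho_e\in\cB'$.

The block consists of all chains of $\Psi_\beta(u,t)$ with this outline, together with the chains obtained from them by omitting $\lambda_n$ when the foot of that left run is decreasing. The new last step of such a chain is allowed: if $\beta\neq\infty$, then the letter $\beta(u)$ contains $12$, so it is below neither a decreasing permutation nor $y$.

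If $p$ is decreasing, then $\lambda_n$ may always be omitted, and the block is shellable by (S2) and induction. If $p$ contains $12$, subdivide the block according to the largest decreasing element $\delta_i$ of this left run in $\widehat C$, listing the pieces by increasing $i$. Passing to a subchain within the block cannot increase $i$. The $i$th piece consists of the factors for the earlier hooks, followed by
\[
\big(\Psi_\infty(e,q)\circ\Phi_{\rho_e}(\delta_i,p)\big)\bullet\Omega_i,
\]
where $\Omega_i$ is the family of all subchains of the saturated chain $\lambda_i>\lambda_{i-1}>\dots>\lambda_n>u$. Since $i\ge n\ge1$, this is shellable by induction and (S2). So the block is shellable by (S1).

\smallskip\emph{All other blocks.}
Such a block consists of the chains of $\Psi_\beta(u,t)$ with the given outline whose foot contains $12$ and which are not special. This is a condition on the last hook only. Let that hook run from $(p,q)$ to $(p',q')$, where $p'\star q'=\delta_m$. If $\star=\oplus$, then $u$ is a letter, so one of $p',q'$ is empty. There are four cases.
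\begin{enumerate}
\item Suppose $p=p'=u$. If $\star=\oplus$, the condition always holds. If $\star=\ominus$, it never does, since $m>n$.
\item Suppose $p=p'\ne u$. Then $q'$ is a nonempty decreasing permutation and no chain is special. The foot contains $12$ exactly when its second coordinate does. So in \eqref{H} we replace $\Psi_\alpha(q',q)$ by $\Phi_\alpha(q',q)$.
\item Suppose $p>p'$ and $q'\ne\emp$. Let $p''>p'$ be the foot of the left run, which is the first coordinate of the foot of the chain. If $\star=\ominus$, then $p'\ominus1\not\le p''$, so $p''$ contains $12$. If $\star=\oplus$, then $q'=u$ and $u\not\le p''$, and the foot is a direct sum of two nonempty permutations. Either way the condition always holds.
\item Suppose $p>p'$ and $q'=\emp$, so that $p'=u$. If the foot of the left run is decreasing, then it is $\delta_j$ with $j>m\ge n$, and the condition fails. If it contains $12$, the condition holds. So in \eqref{H} we replace $\Psi_\beta(u,p)$ by $\Phi_\beta(u,p)$.
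\end{enumerate}
Since $\alpha,\beta\in\cB'$, the block is shellable in each case by induction and (S2). This proves (B).

\medskip\noindent\emph{Step 3: part (A) in the remaining cases.}
By taking complements we may assume that $\beta\in\cB'$. As $(\beta,u)$ is not generic, either $\beta(u)=1$ or $\beta(u)=12$. In the first case no last step is allowed, and the family is empty. In the second, $u$ is $\emp$ or $1$, and the last step is allowed exactly when the foot is decreasing.

If $t$ is decreasing, the family therefore consists of all subchains of one saturated chain. Otherwise partition it according to the largest decreasing element $\delta_i>u$ of a chain, listing the blocks by increasing $i$. The $i$th block is $\Phi_\beta(\delta_i,t)\bullet\Psi_\infty(u,\delta_i)$. Its first factor is shellable by Step~2, and $[u,\delta_i]$ is a chain. Now (S2) and (S1) finish the proof.
\end{proof}

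\section{Closing Remarks}

Theorems~\ref{main} and~\ref{cm} hold for every $P$, but Theorem~\ref{Pshell} assumes that the shellings in $P_0$ can be started in a prescribed way. We do not know whether this assumption is needed. Does Theorem~\ref{cm} remain true for $P^*$ with ``shellable'' in place of ``CM''? Also, the shellings of \cite{MSt} come from dual CL-labelings. Ours are not constructed lexicographically, and we leave open whether every tame interval of separable permutations is dual CL-shellable.

Theorem~\ref{main} says nothing new when $w$ is a single letter. For pattern order, it reduces the homology of all intervals to the case where the top element is neither a direct sum nor a skew sum. That case includes the general problem of finding the M\"obius function of $\fS$, and it seems to require other ideas.

\end{document}
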